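\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\epsilon}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\Hex}{\mathcal H}

\begin{document}

\title{Uniqueness of the even and odd sign refinements of Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every link has a diagram on which any choice of signs for the mod 2 Khovanov differential computes, in each quantum grading, either even or odd Khovanov homology. If signs are replaced by units in a commutative ring, every choice computes a specialization of the unified theory.
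\end{abstract}

\maketitle

\section{Introduction}

In \cite{Kho00}, Khovanov associated to a link diagram a bigraded chain complex whose homology categorifies the Jones polynomial. Over $\F_2$, this complex is simply a directed graph. The vertices are labelled resolutions, and the differential sends a vertex to the sum of the heads of the arrows leaving it. To work over $\Z$, one must put a sign on each arrow. Khovanov's signs give the \emph{even} theory $\Kh$. In \cite{ORS}, Ozsv\'ath, Rasmussen, and Szab\'o found a second choice, which gives the \emph{odd} theory $\Kh_{\mathrm{odd}}$. Neither invariant determines the other \cite{Shu}. Putyra \cite{Put} later combined the two into a \emph{unified} complex over $\Z[\xi]/(\xi^2-1)$, which is even for $\xi=1$ and odd for $\xi=-1$.

Is there a third choice? In Heegaard Floer theory the analogous question is settled. Manolescu, Ozsv\'ath, Szab\'o, and Thurston proved that sign assignments on a grid diagram are unique up to gauge equivalence \cite{MOST}, and Ozsv\'ath, Stipsicz, and Szab\'o did the same for formal sign assignments on nice diagrams \cite{OSS}. For Khovanov homology, the known classifications assume that the complex comes from a topological quantum field theory. Khovanov treated rank two Frobenius systems \cite{Kho06}, and Putyra treated their chronological analogues \cite{Put}. Lubawski and Putyra showed that the integral specializations of the chronological theory give only the even and odd groups \cite{LP}. To our knowledge, the question has remained open without such an assumption. On a fixed diagram other choices do exist, and they can change the homology; see Section~\ref{sec:discussion}.

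In this paper we answer the question with no assumption on the form of the signs. We also allow more general coefficients. A \emph{unit assignment} on a diagram $D$ over a commutative ring $R$ attaches a unit of $R$ to each arrow so that the resulting differential squares to zero. We write $C^j(D;\e)$ for the summand in quantum grading $j$ of the complex defined by a unit assignment $\e$. For $\xi\in R$ with $\xi^2=1$, we write $C^j_\xi(D;R)$ for the corresponding specialization of the unified complex.

\begin{mainthm}\label{thm:main}
Every link has a diagram $D'$ with the following property. For every commutative ring $R$, every unit assignment $\e$ on $D'$ over $R$, and every $j$, there is an element $\xi_j\in R$ with $\xi_j^2=1$ such that $C^j(D';\e)$ is chain homotopy equivalent to $C^j_{\xi_j}(D';R)$.
\end{mainthm}

In an integral domain we must have $\xi_j=\pm1$. So no third link invariant can be obtained by changing signs, and there is no continuous family of coefficients joining the even theory to the odd one.

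\begin{mainthm}\label{thm:inv}
Let $\mathcal K$ be a link invariant with values in isomorphism classes of bigraded modules over an integral domain $R$. Suppose every diagram of every link $L$ carries some unit assignment with homology $\mathcal K(L)$. Then for each $L$ and each $j$,
\[\mathcal K^{*,j}(L)\cong \Kh^{*,j}(L;R)\qquad\text{or}\qquad \mathcal K^{*,j}(L)\cong \Kh_{\mathrm{odd}}^{*,j}(L;R).\]
\end{mainthm}

No relation is assumed between the assignments on different diagrams.

The parameter $\xi_j$ is read off from a single hexagon in the graph, and this lets us compute it when the differential admits a perturbation. The perturbations of Lee \cite{Lee} and Bar-Natan \cite{BN05} are defined over $\Z$ with even signs. Szab\'o's perturbation \cite{Sza}, which depends on a decoration of the diagram, was lifted to $\Z$ with odd signs by Beier \cite{Bei} and, independently, by Szab\'o. Sarkar, Seed, and Szab\'o \cite{SSS} combined the perturbations of Bar-Natan and Szab\'o over $\F_2$. We show that the parities above are forced, so that the combined complex has no sign refinement.

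\begin{mainthm}\label{thm:pert}
The diagram $D'$ in Theorem~\ref{thm:main}, and a decoration of it, can be chosen so that the following hold.
\begin{enumerate}
\item If $\e$ extends to a unit assignment on Lee's or Bar-Natan's complex, then one may take $\xi_j=1$ for all $j$.
\item If $\e$ extends to a unit assignment on Szab\'o's complex, then one may take $\xi_j=-1$ for all $j$.
\item The Sarkar--Seed--Szab\'o complex of $D'$ has no unit assignment over a ring in which $2\neq0$.
\end{enumerate}
\end{mainthm}

As in \cite{MOST}, the proof studies the ratio of two assignments, which is a cocycle on a $2$-complex. Here that complex is far from simply connected. We use Reidemeister moves to fill in its loops, until only an exchange of two $x$-labels and a loop around a ladybug face remain. The first gives $\xi_j$, and the second does not affect the isomorphism type of the complex.

\subsection*{Organization}
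Section~\ref{sec:background} recalls the even, odd, and unified complexes, and checks that Reidemeister I and II moves preserve homology for arbitrary coefficients. In Section~\ref{sec:sites} we construct $D'$. In Section~\ref{sec:exchange} we extract the parameter $\xi_j$, and in Section~\ref{sec:cube} we show that what remains of a unit assignment comes from the cube of resolutions. Theorems~\ref{thm:main} and~\ref{thm:inv} are proved in Section~\ref{sec:classification}, and Theorem~\ref{thm:pert} in Section~\ref{sec:pert}. Section~\ref{sec:discussion} discusses the hypotheses.

\section{Background}\label{sec:background}

\subsection{The Khovanov graph}

Let $D\subset S^2$ be an oriented link diagram. A \emph{resolution} $v$ is a choice of $0$- or $1$-smoothing at each crossing. The resolutions are the vertices of a cube, and $|v|$ denotes the number of $1$-smoothings. At each smoothed crossing we draw the \emph{arc} along which surgery changes the smoothing.

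The vertices of the graph $\Gamma(D)$ are the pairs $(v,\ell)$, where $\ell$ labels each circle of $v$ by $1$ or $x$. Changing one smoothing from $0$ to $1$ either merges two circles or splits one. The corresponding arrows are
\begin{align*}
\text{merge:}&\quad 1\otimes1\to1,\qquad 1\otimes x\to x,\qquad x\otimes1\to x,\\
\text{split:}&\quad 1\to1\otimes x,\qquad 1\to x\otimes1,\qquad x\to x\otimes x,
\end{align*}
with all other labels unchanged. Arrows raise the usual homological grading by one and preserve the usual quantum grading.

\begin{defn}
A \emph{unit assignment} over $R$ is a function $\e$ from the arrows to $R^\times$ such that $\partial g=\sum_{g\to g'}\e(g\to g')\,g'$ satisfies $\partial^2=0$. Two functions on arrows are \emph{gauge equivalent} if their ratio is $\gamma(g')/\gamma(g)$ for some function $\gamma$ from the vertices to $R^\times$.
\end{defn}

Gauge equivalent assignments give isomorphic complexes. The \emph{holonomy} of an $R^\times$-valued function along a path is the product of its values, inverted on arrows traversed backwards.

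A two-dimensional face of the cube is \emph{monotone} if the numbers of circles at its corners are $r,r+1,r+2,r+1$. Otherwise these numbers alternate, and we call the face a \emph{bigon}. At each of the two corners of a bigon with more circles, both arcs join the same pair of circles. A bigon is \emph{plain} if these corners are its initial and final vertices, and a \emph{ladybug} otherwise.

The following is checked directly from the rules above; compare \cite[Section 5.4]{LS}. Over a face that is not a ladybug, each directed path of length two has exactly one companion with the same endpoints, which changes the two crossings in the other order. We call such a pair of paths a \emph{square}. Over a ladybug there are four such paths, two in each order. Thus
\begin{equation}\label{eq:square}
\text{the ratio of two unit assignments has trivial holonomy around every square.}
\end{equation}

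\subsection{The even, odd, and unified complexes}

Order the crossings. The even assignment $\e_{\mathrm{ev}}$ gives an arrow at crossing $i$ the sign $(-1)^{\sum_{k<i}v_k}$.

Let $V(v)$ be the free abelian group on the circles of $v$. After ordering these circles, identify $(v,\ell)$ with the wedge product in $\Lambda^*V(v)$ of the circles labelled $x$. In the odd theory, a merge acts by the map that identifies the two circles. A split producing circles $A$ and $B$ acts by $\omega\mapsto\pm(A-B)\wedge\widetilde\omega$, where $\widetilde\omega$ is any lift of $\omega$. By \cite[Section 1]{ORS}, these maps can be multiplied by signs, one for each edge of the cube, to give a differential. This defines the odd assignment $\e_{\mathrm{odd}}$. Both composites around a ladybug are zero in this theory.

For $\xi\in R$ with $\xi^2=1$, let $\e_\xi$ equal $\e_{\mathrm{ev}}$ on the arrows where $\e_{\mathrm{ev}}=\e_{\mathrm{odd}}$, and $\xi\e_{\mathrm{ev}}$ on the others. This is a unit assignment, because evaluation at $\xi=\pm1$ embeds $\Z[\xi]/(\xi^2-1)$ in $\Z\times\Z$. Its complex $C_\xi(D;R)$ is the unified complex, in the description of \cite{PS}. Its chain homotopy type is a link invariant \cite{Put}.

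\subsection{Tait graphs}

Suppose $D$ is connected, and colour its regions black and white in checkerboard fashion. The \emph{Tait graph} $G$ has a vertex for each black region and an edge for each crossing. A resolution is determined by the set $S$ of crossings whose smoothing joins the two black corners. We call a crossing \emph{black} if its $1$-smoothing does this, and \emph{white} otherwise.

Adding a crossing $i$ to $S$ lowers the number of circles exactly when $i$ is not a loop of $G/S$. For $i,k\notin S$, write $(i,k;S)$ for the face with corners $S$, $S\cup i$, $S\cup k$, and $S\cup\{i,k\}$. It is a bigon exactly when $i$ and $k$ are parallel non-loop edges of $G/S$. It is a ladybug exactly when, in addition, $i$ and $k$ have different colours.

We call $D$ \emph{prime} if $G$ has at least one edge, has no loops, and any two of its edges lie on a common cycle.

\begin{lem}\label{lem:prime}
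Every link has a prime diagram.
\end{lem}

\begin{proof}
For the unknot, take the diagram whose Tait graph is a single edge. Otherwise, start from a connected diagram with as few crossings as possible. It has no nugatory crossings, so $G$ has no loops. If $G$ has a cut vertex, then some two consecutive edges at that vertex lie in different blocks. Their far endpoints are distinct and lie on a common face. A Reidemeister II move in that face joins these endpoints by two parallel edges, which lowers the number of blocks. Repeat.
\end{proof}

\subsection{Enlargements}

An \emph{enlargement} of $D$ is a diagram obtained from $D$ by a sequence of moves of the following three kinds. Each comes with a grading-preserving copy of $\Gamma(D)$ in the new graph.
\begin{itemize}
\item[-] Add a positive kink. The copy consists of the vertices in which the kink is $0$-smoothed and its small circle is labelled $x$.
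\item[-] Add a negative kink. The copy consists of the vertices in which the kink is $1$-smoothed and its small circle is labelled $1$.
\item[-] Perform a Reidemeister II move along a path joining two strands. The copy consists of the vertices in which the two new crossings are smoothed so as to give back $D$.
\end{itemize}
In the last case, one new crossing is $0$-smoothed and the other is $1$-smoothed, and the arcs at both are parallel to the path. Surgery along the path is therefore available both as an upward and as a downward step in the cube.

\begin{lem}\label{lem:enlarge}
A unit assignment $\e$ on an enlargement $D'$ of $D$ restricts to a unit assignment on $D$, and $C^j(D';\e)\simeq C^j(D;\e)$.
\end{lem}

\begin{proof}
The usual argument \cite{Kho00} uses only that certain coefficients are units. For a positive kink, consider the vertices in which the small circle is labelled $1$, together with those in which it has been merged. They span a subcomplex, which is the cone of an isomorphism, and the quotient is the copy. For a negative kink, the copy spans a subcomplex, and the quotient is the cone of an isomorphism.

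For a Reidemeister II move, the remaining three smoothings of the new crossings are a lower one, an upper one, and a middle one containing a small circle. The upper vertices, together with the middle vertices whose small circle is labelled $1$, span a subcomplex which is the cone of an isomorphism. In the quotient, the copy spans a subcomplex. What remains is the cone of an isomorphism from the lower vertices to the middle vertices whose small circle is labelled $x$.

All of these complexes are bounded and free, so the contractible pieces split off.
\end{proof}

\section{Diagrams with sites}\label{sec:sites}

\subsection{Sites}

We use kinks to store $x$-labels. The following graph is a variant of the pointed Khovanov complex of Baldwin, Levine, and Sarkar \cite{BLS}.

\begin{defn}
Let $F$ be a diagram, and let $P$ be a finite set of points on $F$ away from the crossings, called \emph{sites}. The graph $\Gamma(F,P)$ has vertices $(v,\ell,n)$, where $(v,\ell)$ is a vertex of $\Gamma(F)$ and $n\in\Z^P$. It has two kinds of arrows.
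\begin{itemize}
\item[-] A \emph{crossing arrow} is an arrow of $\Gamma(F)$, with $n$ unchanged.
\item[-] A \emph{site arrow} at $p\in P$ changes the label of the circle through $p$ from $1$ to $x$, and lowers $n_p$ by one.
\end{itemize}
The quantum grading of $(v,\ell,n)$ is that of $(v,\ell)$ minus $2\sum n_p$. We let $\Gamma_N(F,P)$ be the full subgraph where $|n_p|\leq N$ for all $p$.
\end{defn}

Unit assignments on these graphs are defined as before. Let $F[N]$ be the enlargement of $F$ obtained by inserting, at every site, $N$ positive kinks followed by $N$ negative kinks. We draw all of them on the white side of the strand.

\begin{lem}\label{lem:box}
The graph $\Gamma_N(F,P)$ is a full subgraph of $\Gamma(F[N])$ that contains every directed path of length two between its vertices. The part where $n=0$ is the copy of $\Gamma(F)$ given by the enlargement.
\end{lem}

\begin{proof}
Call a positive kink \emph{full} if it is $0$-smoothed with small circle labelled $x$, and \emph{empty} if it is $1$-smoothed. Call a negative kink \emph{full} if it is $0$-smoothed, and \emph{empty} if it is $1$-smoothed with small circle labelled $1$. In both cases, an arrow from full to empty exists exactly when the strand is labelled $1$, and it changes that label to $x$. Send $(v,\ell,n)$ to the vertex in which the first $N+n_p$ kinks at $p$ are full and the others are empty.

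The label of a small circle is not affected by arrows at other crossings. So along a path of length two between such vertices, every kink is either full or empty. The path cannot empty two kinks at the same site, since the first step labels the strand $x$. Its middle vertex is therefore of the required form.
\end{proof}

In particular, unit assignments on $F[N]$ restrict to $\Gamma_N(F,P)$. A face of the cube involving a kink is monotone. Hence every directed path of length two that contains a site arrow lies in a square, and \eqref{eq:square} holds in $\Gamma(F,P)$.

We extend the standard assignments to $\Gamma(F,P)$. Order the sites. In the even theory, give a site arrow at $p$ the sign $(-1)^{|v|+\sum_{p'<p}n_{p'}}$. In the odd theory, let it act by $\omega\mapsto(-1)^{\mu(v)}C\wedge\omega$. Here $C$ is the circle through $p$, and $\mu(v)$ is the number of merges on a directed path from the all-$0$ resolution to $v$. Wedging with $C$ commutes with merges, and anticommutes with splits and with other wedges. So both rules give unit assignments, and we define $\e_\xi$ from them as before.

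\subsection{Hexagons}

Let $a,b,c$ be distinct sites on a circle $C$ of a resolution. Fix labels on the other circles, and fix a \emph{base} $n\in\Z^P$. Let $\delta_p\in\Z^P$ be the basis vector of the site $p$. Write $[ab]$ for the vertex with $C$ labelled $1$ and vector $n+\delta_a+\delta_b$. Write $[a]$ for the vertex with $C$ labelled $x$ and vector $n+\delta_a$.

\begin{defn}
The \emph{hexagon} $\Hex(a,b,c)$ is the loop
\[[a]\leftarrow[ab]\to[b]\leftarrow[bc]\to[c]\leftarrow[ca]\to[a].\]
\end{defn}

This loop exchanges two stored labels. It is the process used by Levin and Wen \cite{LW} to define the statistics of particles on a lattice. Permuting $a,b,c$ cyclically gives the same loop, and a transposition reverses it.

For $\e_{\mathrm{odd}}$, the six arrows have the same sign, so the holonomy is $1$. For $\e_{\mathrm{ev}}$, the sign determined by the base at each of $a,b,c$ occurs twice. Each of $[ab]$, $[bc]$, and $[ca]$ contributes one further minus sign, so the holonomy is $-1$. Thus
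\begin{equation}\label{eq:hexxi}
\e_\xi(\Hex)=-\xi\quad\text{for every hexagon }\Hex.
\end{equation}

\subsection{The diagram $D'$}\label{ssec:construction}

Fix a prime diagram $D$. We enlarge it in four stages, each of which is used in one step of the proof.

\textbf{Stage 1.} Perform a Reidemeister II move across one white corner of each crossing of $D$, and call the result $D_1$. Each edge $i$ of the Tait graph acquires two parallel edges: $i'$, of the opposite colour, and $i''$, of the same colour. The resolutions of $D$ are those of $D_1$ for which $S$ contains no new edge. Note that $(i,i'';\emptyset)$ is a plain bigon.

\textbf{Stage 2.} Perform a Reidemeister II move across each of the four corners of each crossing of $D_1$, and call the result $E$. Orient the edges of $E$ as the boundary of the black regions. This orients every circle of every resolution of $E$.

\textbf{Stage 3.} Put eight sites $p_1,\dots,p_8$, in order, on each edge of $E$, and let $P$ be the set of all sites. Draw the following paths, with endpoints on $E$.
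\begin{itemize}
\item[-] On the black side of each edge, four paths parallel to the edge, enclosing $\{p_1,p_2\}$, $\{p_3,p_4\}$, $\{p_5,p_6\}$, and $\{p_7,p_8\}$.
\item[-] On the white side of each edge, three such paths, enclosing $\{p_2,p_3\}$, $\{p_4,p_5\}$, and $\{p_6,p_7\}$.
\item[-] Across each white corner, a path enclosing the nearest site on each side of the corner.
\item[-] Across each black corner, a path enclosing the nearest two sites on each side of the corner.
\end{itemize}
On each side of an edge the enclosed sets are nested or disjoint, so the paths can be drawn disjointly. Let $E^+$ be obtained by a Reidemeister II move along each of them.

Let $u$ be a resolution of $E$, regarded as a resolution of $E^+$. Any two consecutive sites on a circle $C$ of $u$ are enclosed by one of the paths, and surgery along that path divides $C$ in two. We call the enclosed set of sites a \emph{cluster}. It consists of just the two sites, unless $C$ passes between them around a black corner, in which case it has four. By using the $1$-smoothed crossing of the Reidemeister II move, we obtain the following.
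\begin{equation}\label{eq:cluster}
\begin{minipage}{0.85\textwidth}
For each cluster $J$ on $C$, there is a merge $w\to u$ in the cube of $E^+$ that forms $C$ from two circles, one of which carries exactly the sites in $J$.
\end{minipage}
\end{equation}

\textbf{Stage 4.} Let $D'=E^+[N]$. The number $N$ is chosen in Section~\ref{ssec:finite}.

Until then we work with the infinite graph. We fix a unit assignment $\e$ on $\Gamma(E^+,P)$ and a grading $j$ in which $\Gamma(D)$ has a vertex. All vertices below have quantum grading $j$.

\section{The exchange parameter}\label{sec:exchange}

In this section $\rho=\e/\e_{\mathrm{ev}}$, and holonomy means holonomy of $\rho$.

\subsection{Fibres and rungs}

The \emph{weight} of a circle $C$ at a vertex is $m(C)=\sum_{p\in C}n_p$ if $C$ is labelled $1$, and one more than this if $C$ is labelled $x$. Site arrows preserve all weights. The \emph{fibre} $(v,m)$ is the graph of vertices over $v$ with weights $m$, together with the site arrows between them. For a given $v$, the grading $j$ determines the sum of the weights, and there is no other constraint on them.

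\begin{lem}\label{lem:fibre}
A fibre over a resolution of $E$ is connected, and its first homology is generated by squares and hexagons.
\end{lem}

\begin{proof}
The fibre is the Cartesian product of graphs $\Lambda_C$, one for each circle $C$, and site arrows on different circles span squares. So it suffices to treat $\Lambda_C$. Let $\Theta$ be the graph with two vertices $1,x$ and an edge $y_p\colon1\to x$ for each site $p\in C$. Then $\Lambda_C$ is the maximal abelian cover of $\Theta$. Its fundamental group is the commutator subgroup of $\pi_1(\Theta)$. Fix a site $o\in C$. This subgroup is normally generated by the commutators of the free generators $y_o^{-1}y_p$. After cyclic reduction, each such commutator lifts to a hexagon.
\end{proof}

Suppose two resolutions $u$ and $w$ differ at one crossing, and that a circle $C$ of $u$ is divided into circles $A$ and $B$ in $w$. We call the arrows at this crossing \emph{rungs}. Put $\tau=1$ if they are merges, and $\tau=x$ if they are splits.

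A vertex over $w$ meets a rung exactly when $A$ or $B$ is labelled $\tau$, and then it meets only one. If $B$ is labelled $\tau$, then at the other end of the rung $C$ has the label of $A$. The rungs with $B$ labelled $\tau$ form squares with the site arrows at sites not on $B$. Consequently,
\begin{equation}\label{eq:rung}
\begin{minipage}{0.85\textwidth}
a loop over $w$ in which $B$ is labelled $\tau$ and no site of $B$ is used has the same holonomy as the corresponding loop over $u$.
\end{minipage}
\end{equation}

Let $Q$ be the graph whose vertices are the fibres over resolutions of $E$, with an edge between two fibres whenever a rung joins them. With $u$ and $w$ as above, each fibre over $w$ is adjacent to exactly one fibre over $u$. Each fibre over $u$ is adjacent to some fibre over $w$. So paths in the cube lift to $Q$. Since $E$ is connected, it has a resolution with a single circle, and there is only one fibre over that resolution. Hence $Q$ is connected.

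\subsection{The holonomy of a hexagon}

\begin{prop}\label{prop:xi}
There is an element $\xi\in R$ with $\xi^2=1$ such that $\e(\Hex)=-\xi$ for every hexagon $\Hex$ over a resolution of $E$.
\end{prop}

\begin{proof}
Call $\Hex(a,b,c)$ \emph{positive} if $a,b,c$ occur in this cyclic order along their oriented circle. In the first three steps we show that all positive hexagons have the same holonomy.

\textbf{Step 1: changing the sites.} Fix a resolution $u$, a circle $C$, the other labels, and the base. Suppose $a$ and $a'$ lie in a cluster that contains neither $b$ nor $c$. The difference of the cycles $\Hex(a,b,c)$ and $\Hex(a',b,c)$ is the loop
\[[ab]\to[b]\leftarrow[a'b]\to[a']\leftarrow[a'c]\to[c]\leftarrow[ac]\to[a]\leftarrow[ab].\]
Let $w\to u$ be the merge from \eqref{eq:cluster}, with $a,a'\in A$ and $b,c\in B$. The loop lifts along rungs to a loop over $w$, in which the four vertices with two letters have both $A$ and $B$ labelled $1$. Each arrow forms a square with its lift. The lifted loop is the boundary of the product of a path of length two in $\Lambda_A$ with a path of length two in $\Lambda_B$, so it is filled by four squares. Thus $\Hex(a,b,c)$ and $\Hex(a',b,c)$ have the same holonomy.

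Think of $a,b,c$ as three markers on $C$. We have shown that a marker may step to a free neighbouring site, except that it may pass a black corner only when the other two are outside the cluster of that corner. First move the markers on each edge into $\{p_3,\dots,p_6\}$. Then move them forward along $C$, nearest first, to the sites $p_6,p_5,p_4$ of a chosen edge. These moves are all allowed, and they preserve the cyclic order. So the holonomy of a positive hexagon on $C$ does not depend on its three sites.

\textbf{Step 2: moving within a fibre.} Applying a site arrow on another circle sweeps out six squares, so it does not change the holonomy. It remains to replace a base $n+\delta_d$ by $n+\delta_{d'}$, where $d$ and $d'$ are consecutive sites on $C$. Let $J$ be a cluster containing them. Since $C$ has at least eight sites, Step 1 lets us assume $a,b,c\notin J$. By \eqref{eq:cluster} and \eqref{eq:rung}, we may move the hexagon to a resolution in which $J$ lies on a separate circle labelled $1$. There the two bases are related by two site arrows on that circle. Hence the holonomy of a positive hexagon depends only on its fibre and its circle.

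\textbf{Step 3: changing the fibre.} Fix an edge of $E$. Its sites $p_1,p_2,p_3$ lie on one circle, in positive order, in every resolution. Consider adjacent fibres over $u$ and $w$, and name the circles so that the edge is not on $B$. The fibre over $w$ contains a hexagon on these three sites with $B$ labelled $\tau$. By \eqref{eq:rung}, the holonomy of $\Hex(p_1,p_2,p_3)$ is the same in the two fibres. Since $Q$ is connected, it is the same in all fibres. Over a resolution with one circle, Step 1 shows that it does not depend on the edge. Call this common value $\xi$.

\textbf{Step 4: $\xi^2=1$.} Take a plain bigon, with initial resolution $w$, middle resolutions $u$ and $u'$, and final resolution $w'$. Two circles $A,B$ of $w$ merge to a circle $C$ in $u$ and to a circle $C'$ in $u'$. Given a vertex $g$ over $u$, let $g'$ be the vertex over $u'$ with the same labels and the same $n$. Choose a vertex $g_0$ over $w$ with arrows to both, and put
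\[M(g)=\rho(g_0\to g')/\rho(g_0\to g).\]
If $C$ is labelled $1$, then $g_0$ is unique. If $C$ is labelled $x$, there are two choices. By \eqref{eq:square}, both give $\rho(g\to g_1)/\rho(g'\to g_1)$, where $g_1$ is the common successor of $g$ and $g'$ over $w'$. So $M$ is well defined.

A site arrow $g\to h$ on $C$ lifts to a site arrow over $w$ starting at $g_0$. The two resulting squares give
\[\rho(g'\to h')=\rho(g\to h)\,M(h)/M(g).\]
Therefore $\Hex(a,b,c)$ has the same holonomy over $u$ and over $u'$.

The two arcs cut $A\cup B$ into four segments, each containing sites. These segments occur in opposite cyclic orders along $C$ and $C'$. If $a,b,c$ lie on three different segments, then $\Hex(a,b,c)$ is positive over exactly one of $u$ and $u'$. Thus $\xi=\xi^{-1}$. Every hexagon now has holonomy $\xi$, and $\e(\Hex)=\xi\,\e_{\mathrm{ev}}(\Hex)=-\xi$.
\end{proof}

\section{Descending to the cube}\label{sec:cube}

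From now on $\rho=\e/\e_\xi$, with $\xi$ as in Proposition~\ref{prop:xi}. By \eqref{eq:square} and \eqref{eq:hexxi}, $\rho$ has trivial holonomy around all squares, and around all hexagons over resolutions of $E$. This section proves the following.

\begin{prop}\label{prop:cube}
There is an $R^\times$-valued function $f$ on the edges of the cube of $D_1$ with the following property. Over the resolutions of $D_1$, the function $\rho$ is gauge equivalent to the function that is $1$ on site arrows and is given by $f$ on crossing arrows.
\end{prop}

By Lemma~\ref{lem:fibre}, we may change gauge so that $\rho=1$ on all site arrows over resolutions of $E$.

Consider the rungs joining a fibre over $w$ to a fibre over $u$, where $w$ has more circles. They correspond to the vertices of the first fibre at which $A$ or $B$ is labelled $\tau$. These vertices span a connected subgraph: with $B$ labelled $\tau$ we may move freely in every factor except $\Lambda_B$, and similarly for $A$. Rungs at adjacent vertices of this subgraph lie in a square. So $\rho$ is constant on these rungs, and it descends to a function on the edges of $Q$.

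\begin{lem}\label{lem:monotone}
Let $w$ be the corner with the most circles in a monotone face. The $4$-cycle in $Q$ that lifts the face and passes through a given fibre over $w$ has trivial holonomy.
\end{lem}

\begin{proof}
The two arcs form a forest on the circles of $w$. So there are circles $B_1$ and $B_2$ such that $B_r$ meets only the $r$-th arc. Choose a vertex of the fibre at which each $B_r$ has the label $\tau$ belonging to the $r$-th crossing. The rungs at this vertex close up to a square lying over the $4$-cycle.
\end{proof}

Next consider a bigon. Let $w,w'$ be its corners with more circles, and let $u,u'$ be the other two. Fix the weights of the circles that meet neither arc. There is then one fibre over $u$ and one over $u'$. The fibres over $w$ are indexed by the weight of either of the two circles meeting the arcs. Let $T_w(m)$ be the holonomy of the path in $Q$ from $u$ to $u'$ through $(w,m)$.

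\begin{lem}\label{lem:bigon}
For a plain bigon of $E$, and for a ladybug of $D_1$, the value $T_w(m)$ is independent of $m$.
\end{lem}

\begin{proof}
\textbf{Case 1: plain bigons.} By symmetry it suffices to show that $T_w(m)=T_{w'}(m')$ for all $m$ and $m'$, where $w$ is the initial corner. Let $A,B$ and $A',B'$ be the circles meeting the arcs in $w$ and $w'$. For each $n$, there is a square from the labelling $1\otimes1$ of $A,B$ to the labelling $x\otimes1$ of $A',B'$. The four segments $A\cap A'$, $A\cap B'$, $B\cap A'$, and $B\cap B'$ all contain sites. So we can choose $n$ to give $A$ and $A'$ any prescribed weights, and the claim follows from \eqref{eq:square}.

\textbf{Case 2: ladybugs.} Let $i$ and $k$ be the two crossings, with arcs joining circles $A$ and $B$ of $w$. At $i$, the circle $A$ turns around a corner, and Stage 2 placed two crossings of $E$ across that corner. Let $l$ be one of them. Changing $l$ gives a resolution $\widehat w$ in which $A$ is divided into a circle $A_1$ meeting the arc $i$ and a circle $A_2$ meeting the arc $k$. The arcs $i,k,l$ form a triangle on $A_1,A_2,B$. Changing any one of them leaves a bigon on the other two. Choose $l$ so that $l$ and $k$ are both $0$-smoothed or both $1$-smoothed in $\widehat w$. The bigon on $k$ and $l$ is then plain.

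For a fibre over $\widehat w$, let $G_i$ be the holonomy of the path from it that changes the two crossings other than $i$. Define $G_k$ and $G_l$ similarly. By Lemma~\ref{lem:monotone}, these do not depend on the order of the changes. Up to inversion:
\begin{itemize}
\item[-] $G_i/G_k$ is the function $T_w$ of our ladybug, which depends only on the weight of $B$;
\item[-] $G_i/G_l$ is the function $T$ of the bigon on $i$ and $l$, which depends only on the weight of $A_1$;
\item[-] $G_k/G_l$ is the function $T$ of the bigon on $k$ and $l$, which is constant by Case 1.
\end{itemize}
So $T_w$ depends only on the weight of $B$, and also only on the weight of $A_1$. These two weights can be chosen independently, by adjusting the weight of $A_2$. Hence $T_w$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
Let $v$ be a resolution of $D_1$. Since $D_1$ is connected, the circles of $v$ and the arcs at the crossings of $D_1$ form a connected graph. Changing the crossings in a spanning tree $Y$ of this graph gives a resolution with one circle, and hence with one fibre. Let $G_Y(v,m)$ be the holonomy of the resulting path from $(v,m)$ to that fibre. By Lemma~\ref{lem:monotone}, it does not depend on the order of the changes.

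Suppose $Y$ and $Y'$ differ by exchanging one edge. Changing the crossings of $Y\cap Y'$ first, we see that $G_Y/G_{Y'}$ is the function $T$ of a bigon with no other circles. By Lemma~\ref{lem:bigon}, this ratio is independent of $m$. Any two spanning trees are related by such exchanges, so the same holds for all $Y$ and $Y'$.

Choose a tree $Y(v)$ for each $v$, and change gauge by the function $G_{Y(v)}(v,m)$. This function is constant on fibres, and equals $1$ over resolutions with one circle. After this change, every $G_Y(v,m)$ is independent of $m$.

Finally, consider an edge of the cube at a crossing $i$, joining $u$ to a resolution $w$ with more circles. Choose a spanning tree $Y$ for $w$ that contains $i$. The holonomy from $(w,m)$ to the adjacent fibre $(u,m')$ is $G_Y(w,m)/G_{Y\setminus i}(u,m')$, which is independent of $m$.
\end{proof}

\section{The classification}\label{sec:classification}

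\subsection{Ladybugs}

Let $f$ be as in Proposition~\ref{prop:cube}. Every face that is not a ladybug lies under a square, by the proofs of Lemmas~\ref{lem:monotone} and~\ref{lem:bigon}. So $f$ has trivial holonomy around such faces.

For a ladybug $(i,k;S)$, let $\lambda(i,k;S)$ be the holonomy of $f$ along the directed path that changes the black crossing first, divided by its holonomy along the other directed path.

\begin{lem}\label{lem:lambda}
All ladybugs of $D$ have the same value $\lambda$, and $(1+\xi)(\lambda-1)=0$.
\end{lem}

\begin{proof}
The product of the holonomies over the oriented boundary of a three-dimensional face is $1$. We use this for two kinds of faces of the cube of $D_1$, whose Tait graph we denote by $G_1$.

First, suppose $(i,k;S)$ and $(i,k;S\cup l)$ are both ladybugs. Then $l$ is not parallel to $i$ in $G_1/S$, and $i$ and $k$ each become a loop when the other is contracted. So the other four faces are not bigons, and
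\begin{equation}\label{eq:l1}
\lambda(i,k;S)=\lambda(i,k;S\cup l).
\end{equation}

Second, suppose $i,k,l$ are parallel non-loop edges of $G_1/S$, and that $k$ and $l$ both have the colour opposite to that of $i$. The only ladybugs among the six faces are $(i,k;S)$ and $(i,l;S)$. They share the cube edge from $S$ to $S\cup i$, and the loops defining $\lambda$ traverse it in the same direction. Hence
\begin{equation}\label{eq:l2}
\lambda(i,k;S)=\lambda(i,l;S).
\end{equation}

Now let $(i,k;S)$ be a ladybug of $D$, and put $\lambda_i=\lambda(i,i';\emptyset)$. Apply \eqref{eq:l2} with $l=i'$, and then use \eqref{eq:l1} to remove the elements of $S$ one at a time. This gives $\lambda(i,k;S)=\lambda_i$. In the same way, $\lambda(i,k;S)=\lambda_k$. Since $D$ is prime, any black crossing $i$ and any white crossing $k$ lie on a cycle $Z$ of the Tait graph, and $(i,k;Z\setminus\{i,k\})$ is a ladybug. So if $D$ has a ladybug, then all the $\lambda_i$ are equal.

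For the last claim, consider four directed paths over a ladybug. They exist in grading $j$, since we may adjust $n$. The two paths in one order contribute $\pm2$ to $\partial^2$ in the even theory and $0$ in the odd theory. So for $\e_\xi$ they contribute $\pm(1+\xi)$, and the other two contribute the negative of this. The equation $\partial^2=0$ for $\e$ now reads $(1+\xi)(\lambda-1)=0$.
\end{proof}

If $D$ has no ladybug, we put $\lambda=1$. Let $f_\lambda$ be the function on the edges of the cube of $D$ that equals $\lambda$ on splits at black crossings, and $1$ on all other edges.

In a monotone face, opposite edges are both merges or both splits. In a plain bigon, the two crossings have the same colour, and each directed path is a merge followed by a split. So $f_\lambda$ has trivial holonomy around these faces. Around a ladybug its holonomy is $\lambda$. Thus $f/f_\lambda$ has trivial holonomy around every face of the cube of $D$, and is therefore gauge trivial. We have proved the following.

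\begin{thm}\label{thm:gauge}
Let $\e$ be a unit assignment on $\Gamma(E^+,P)$. In each quantum grading, its restriction to $\Gamma(D)$ is gauge equivalent to $\e_\xi f_\lambda$, for some units $\xi$ and $\lambda$ with $\xi^2=1$ and $(1+\xi)(\lambda-1)=0$.
\end{thm}

Over $\Z$ the possibilities are $(\xi,\lambda)=(1,1)$, $(-1,1)$, and $(-1,-1)$. These are the even signs, and the odd signs for the two types X and Y of edge assignments in \cite{ORS}. The last two are known to give isomorphic homology; see \cite[Lemma 2.4]{ORS}, \cite{Put}, and \cite{Bei}. We need a version of this for arbitrary $\lambda$.

\begin{lem}\label{lem:untwist}
If $(1+\xi)(\lambda-1)=0$, then $\e_\xi f_\lambda$ and $\e_\xi$ define isomorphic bigraded complexes.
\end{lem}

\begin{proof}
We begin with the odd theory over $\Z[t]$. Fix a basepoint on $D$, and let $C_*$ be the circle through it in a resolution $v$. For each region $\Omega$ of $v$, let $V_\Omega\subset V(v)$ be spanned by the differences of the circles bounding $\Omega$. The regions and circles are the vertices and edges of a tree, so
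\[V(v)=\Z C_*\oplus\bigoplus_\Omega V_\Omega.\]
Let $\phi_v$ act by $t$ on $V_\Omega$ for black $\Omega$, and by $1$ on the other summands.

When two circles are joined by surgery, circles that bounded a common region continue to bound a common region of the same colour. So the maps $\phi_v$ commute with the projections that identify two circles. Their exterior powers form a grading-preserving map $\Phi(t)$, which commutes with merges.

The two circles $A,B$ produced by a split bound a common region, whose colour is that of the crossing. So $\phi_v$ multiplies $A-B$ by $t$ for a black crossing, and fixes it for a white one. Let $\partial_{\mathrm{odd}}$ be the odd differential, and let $\sigma_{\mathrm{odd}}$ be its part consisting of splits at black crossings. We have shown that
\[\Phi(t)\,\partial_{\mathrm{odd}}=\bigl(\partial_{\mathrm{odd}}+(t-1)\sigma_{\mathrm{odd}}\bigr)\Phi(t).\]
Write $\Phi(t)=1+(t-1)\Psi(t)$, as matrices over $\Z[t]$. Dividing by $t-1$ gives
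\begin{equation}\label{eq:psi}
\Psi(t)\,\partial_{\mathrm{odd}}-\partial_{\mathrm{odd}}\Psi(t)-\sigma_{\mathrm{odd}}\Phi(t)=0.
\end{equation}

Now let $\partial_\xi$ and $\sigma_\xi$ be the corresponding matrices for $\e_\xi$ over $R$. The differential of $\e_\xi f_\lambda$ is $\partial_\xi+(\lambda-1)\sigma_\xi$, and
\[\Phi(\lambda)\partial_\xi-\bigl(\partial_\xi+(\lambda-1)\sigma_\xi\bigr)\Phi(\lambda)=(\lambda-1)\bigl(\Psi(\lambda)\partial_\xi-\partial_\xi\Psi(\lambda)-\sigma_\xi\Phi(\lambda)\bigr).\]
Since $\e_\xi\equiv\e_{\mathrm{odd}}$ modulo $1+\xi$, equation \eqref{eq:psi} shows that the last factor is divisible by $1+\xi$. So the right side vanishes. The determinant of $\Phi(\lambda)$ is a power of $\lambda$, so $\Phi(\lambda)$ is the required isomorphism.
\end{proof}

\subsection{Passing to a finite diagram}\label{ssec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a prime diagram $D$ by Lemma~\ref{lem:prime}, and construct $E^+$ and $P$ as in Section~\ref{ssec:construction}. For each of the finitely many $j$ in which $\Gamma(D)$ has a vertex, choose a hexagon $\Hex_j$ in grading $j$ over a resolution of $E$. For use in Section~\ref{sec:pert}, we take it on the sites $p_1,p_3,p_5$ of one fixed edge, with base equal to $-1$ at these three sites. The base at another site can be adjusted to give the correct grading.

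Let $R_N$ be the quotient of the Laurent polynomial ring over $\Z$ on the arrows of $\Gamma_N(E^+,P)$ by the equations $\partial^2=0$. Unit assignments on $\Gamma_N(E^+,P)$ over $R$ correspond to ring maps $R_N\to R$. A directed path of length two between vertices of $\Gamma_N$ stays in $\Gamma_N$. So there are maps $R_N\to R_{N+1}$, and the direct limit $R_\infty$ carries a tautological unit assignment $\e$ on $\Gamma(E^+,P)$.

Put $\xi_j=-\e(\Hex_j)$. By Proposition~\ref{prop:xi}, Theorem~\ref{thm:gauge}, and Lemma~\ref{lem:untwist}, we have $\xi_j^2=1$ and an isomorphism $C^j(D;\e)\cong C^j_{\xi_j}(D;R_\infty)$. These isomorphisms and their inverses involve finitely many elements of $R_\infty$, subject to finitely many equations. Hence they are already defined over some $R_N$. Fix such an $N$, large enough that $\Gamma_N$ contains every $\Hex_j$, and let $D'=E^+[N]$.

By Lemma~\ref{lem:box}, a unit assignment $\e$ on $D'$ over $R$ gives a ring map $R_N\to R$. Using Lemma~\ref{lem:enlarge} and the invariance of the unified complex, we obtain
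\[C^j(D';\e)\simeq C^j(D;\e)\cong C^j_{\xi_j}(D;R)\simeq C^j_{\xi_j}(D';R),\qquad \xi_j=-\e(\Hex_j).\]
For all other $j$, both complexes are contractible, and any $\xi_j$ with $\xi_j^2=1$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Compute $\mathcal K(L)$ on the diagram $D'$. Since $R$ is a domain, each $\xi_j$ is $1$ or $-1$.
\end{proof}

\section{Perturbations}\label{sec:pert}

Each perturbation in Theorem~\ref{thm:pert} adds arrows to $\Gamma(D')$, possibly weighted by monomials in formal variables. A unit assignment on the perturbed complex multiplies every arrow by a unit so that the total differential squares to zero. We need only the following facts about the added arrows.

Bar-Natan's complex \cite{BN05} has the added merge arrow $x\otimes x\to Hx$, and Lee's \cite{Lee} has $x\otimes x\to t\cdot1$. Neither has any other added merge arrow.

Szab\'o's differential \cite{Sza} is $d_1+d_2+\cdots$, where $d_1$ is the Khovanov differential and $d_k$ changes $k$ crossings. It depends on a \emph{decoration}, which is an orientation of the arc at each $0$-smoothed crossing. The map $d_2$ vanishes on a face whose two arcs have no circle in common. Suppose instead that the two arcs lie on the same side of a circle $M$ and join it to two other, distinct circles. Then $d_2$ vanishes unless both arcs point towards $M$ or both point away from it. In that case its only arrow takes the labelling with $1$ on $M$ and $x$ on the other two circles to the labelling $x$.

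The complex of \cite{SSS} is defined over $\F_2[H,W]$. It reduces to Bar-Natan's when $W=0$, and to Szab\'o's when $H=0$ and $W=1$.

\begin{proof}[Proof of Theorem~\ref{thm:pert}]
Write $\Hex_j=\Hex(a,b,c)$, and let $C$ be its circle. By our choice of base, each arrow of $\Hex_j$ merges the small circle of a positive kink, labelled $x$, into $C$. Let $[\emptyset]$ be the vertex in which all three of these kinks have been merged and $C$ is labelled $x$. Recall that
\begin{equation}\label{eq:hol}
-\xi_j=\frac{\e([ab]\to[b])}{\e([ab]\to[a])}\cdot\frac{\e([bc]\to[c])}{\e([bc]\to[b])}\cdot\frac{\e([ca]\to[a])}{\e([ca]\to[c])}.
\end{equation}

(1) In Bar-Natan's complex there is an arrow $[a]\to H[\emptyset]$. Call its coefficient $\eta_a$, and define $\eta_b$ and $\eta_c$ similarly. There are exactly two paths from $[ab]$ to $[\emptyset]$, so
\[\e([ab]\to[a])\,\eta_a+\e([ab]\to[b])\,\eta_b=0.\]
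The three factors in \eqref{eq:hol} are therefore $-\eta_a/\eta_b$, $-\eta_b/\eta_c$, and $-\eta_c/\eta_a$, and so $\xi_j=1$. The argument for Lee's complex is the same, with $C$ labelled $1$ in $[\emptyset]$.

(2) The sites $a,b,c$ lie in the disjoint clusters $\{p_1,p_2\}$, $\{p_3,p_4\}$, and $\{p_5,p_6\}$. For each of these clusters, orient the arc of the merge in \eqref{eq:cluster} towards the circle carrying the cluster. Orient the arc of each positive kink away from its small circle. All of these arcs lie in white regions. There is then a $d_2$-arrow $[ab]\to[\emptyset]$, whose coefficient we call $\phi_{ab}=\phi_{ba}$.

Let $i$ be the crossing that cuts off the cluster of $a$. Undoing the merge at $i$ divides $C$ into circles $A$ and $B$, with $a\in A$ and $b,c\in B$. Over this resolution, let $g_b$ be the vertex with $A$ and $B$ labelled $1$ that merges to $[ab]$. Let $h$ be the vertex with $A$ labelled $1$ and $B$ labelled $x$ that merges to $[a]$. There is a $d_2$-arrow $h\to[\emptyset]$, since the arc $i$ and the arc of the kink at $a$ both point towards $A$. Call its coefficient $\psi_a$.

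Consider the terms of $d_1d_2+d_2d_1$ from $g_b$ to $[\emptyset]$. They change $i$ and the kinks at $a$ and $b$. No term begins with $d_2$, because the two kinks have no circle in common and $A$ and $B$ are both labelled $1$. No term begins with the kink at $a$, because the remaining two arcs point in opposite directions relative to $B$. This leaves two terms, which give the first equation below. The second comes from the square from $g_b$ to $[a]$.
\begin{align*}
\e(g_b\to[ab])\,\phi_{ab}&=-\e(g_b\to h)\,\psi_a,\\
\e(g_b\to[ab])\,\e([ab]\to[a])&=-\e(g_b\to h)\,\e(h\to[a]).
\end{align*}
Hence $\e([ab]\to[a])=\kappa_a\phi_{ab}$, where $\kappa_a=\e(h\to[a])/\psi_a$. The same holds with $c$ in place of $b$, and with the same $\kappa_a$. Define $\kappa_b$ and $\kappa_c$ in the same way. The three factors in \eqref{eq:hol} are then $\kappa_b/\kappa_a$, $\kappa_c/\kappa_b$, and $\kappa_a/\kappa_c$, and so $\xi_j=-1$.

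(3) A unit assignment on the Sarkar--Seed--Szab\'o complex specializes to unit assignments on both Bar-Natan's and Szab\'o's complexes, with the same values on $\Gamma(D')$. By (1) and (2), this forces $1=-1$ in $R$.
\end{proof}

\section{A discussion of the hypotheses}\label{sec:discussion}

Theorem~\ref{thm:main} does not hold for every diagram. Take the four-crossing diagram of a $(2,4)$ torus link whose all-$0$ resolution consists of four circles $C_1,\dots,C_4$ joined in a cycle. Consider the quantum grading in which three of these circles are labelled $x$. In this grading the graph is a cycle of length eight, and the complex has the form $R^4\to R^4$. There are no directed paths of length two, so any choice of units is allowed.

The determinant of the differential vanishes for the even signs, since the cycle of circles is bipartite. It also vanishes for the odd signs, since $(C_1-C_2)\wedge(C_2-C_3)\wedge(C_3-C_4)$ is killed by all four merges. Reversing the sign of one arrow makes the determinant $\pm2$. The homology in this grading is then $\Z/2$, whereas the even and odd groups both have rank two. So the enlargement is necessary. Our construction of $D'$ is explicit except for the number $N$ of kinks, for which we have not given a bound.

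The dependence of $\xi_j$ on $j$ cannot be removed either. The complex is a direct sum over $j$, so one may use even signs in some gradings and odd signs in the others.

Finally, our results concern complexes with the same arrows as the mod 2 complex. They do not address integral lifts in which some zero entries of the differential are replaced by nonzero even integers.

\end{document}
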